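# The growth rate of the number of maximal paths in last-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach i.i.d. weights with finitely many values to the sites of $\mathbb Z^d\times\mathbb Z$, and assume that the sites of largest weight are subcritical for oriented percolation. We prove, for every $d\ge1$, that the number of oriented paths of length $n$ with maximal weight has an almost sure exponential growth rate. For Bernoulli weights this rate is the left limit, at the time constant $M$, of the function $\lambda(\alpha)$ of Kesten and Sidoravicius. We also show that the limit defining $\lambda(\alpha)$ does not exist at $\alpha=M$.

## 1. Statement of the problem

At zero temperature a directed polymer is spread uniformly over the paths of maximal weight. We count these paths on the lattice of [KS]. Its sites are the points $v=(x,k)\in\mathbb Z^d\times\mathbb Z$, with edges from $(x,k)$ to $(x\pm e_i,k+1)$. We call $k$ the time of $v$, and we call $v$ *even* if $\|x\|_1+k$ is even. All paths are oriented.

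The weights $\omega_v$ are i.i.d., with a law $\nu$ whose support is a finite subset of $[0,1]$ containing $1$. A site is *open* if its weight is $1$, and *closed* otherwise. Throughout we assume
$$0<p:=\nu\{1\}<p_c,$$
where $p_c$ is the critical probability of oriented site percolation. The model of [KS] is the Bernoulli case, with support $\{0,1\}$.

For a path $\pi=(\pi_0,\dots,\pi_n)$ let $W(\pi)=\sum_{i=1}^n\omega_{\pi_i}$. Among the paths of length $n$ from the origin $\mathbf 0$, let $L_n$ be the largest weight, $N_n^*$ the number of paths with weight $L_n$, and $N_n(\alpha)$ the number with weight at least $\alpha n$. Put $M=\lim L_n/n$.

In the Bernoulli case Kesten and Sidoravicius proved that $\lambda(\alpha)=\lim N_n(\alpha)^{1/n}$ exists for $\alpha\ne M$, and that $\lambda(\alpha)>1$ for $\alpha<M$ when $d\ge4$ ([KS], Lemma 2 and Proposition 5). Comets, Popov and Vachkovskaia [CPV] expressed $\lambda$ through the polymer free energy and asked whether $\lambda(M-)=1$ for $p\le p_c$. Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius [DKNPS] proved an exponential lower bound for $N_n^*$ on the fully oriented lattice.

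For $p>p_c$ one can count open paths instead. Their growth rate exists by Garet, Gouéré and Marchand [GGM], and Fukushima and Junk [FJ] identified it with the zero-temperature limit of the free energy. (These results allow vertical steps as well.) Fukushima and Junk raise the question whether $N_n^*$ has a growth rate in the subcritical phase, where subadditivity fails. We answer it in all dimensions.

**Theorem.** *Let $d\ge1$ and $0<p<p_c$. There is a constant $s>0$ with the following properties.*

*(a) For each $\varepsilon>0$ there are $\delta,c>0$ such that for large $n$*
$$P\big\{e^{(s-\varepsilon)n}\le N_n^*\le N_n(M-\delta)\le e^{(s+\varepsilon)n}\big\}\ge1-e^{-cn}.$$
*Thus $(N_n^*)^{1/n}\to e^s$ a.s. In the Bernoulli case,*
$$\lim_{n\to\infty}(N_n^*)^{1/n}=\lambda(M-)>1\quad\text{a.s.}$$

*(b) Almost surely $\limsup(L_n-Mn)=\infty$ and $\liminf(L_n-Mn)=-\infty$, and the limit points of $N_n(M)^{1/n}$ are exactly $0$ and $e^s$.*

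Our proof does not cover $p=p_c$, and we leave that case open.

The difficulty is that two kinds of long paths might both have weight $M$ per step, but different numbers of ties per step. We exclude this by constructing long pieces of environment which force both kinds to follow the same route. These pieces must have probability bounded away from zero as their length grows. Sections 2 and 3 construct them, and Section 4 proves the Theorem.

We first collect some standard facts. Positive constants $c,C$ may change from line to line. Let $L(u,v)$ be the largest weight of a path from $u$ to $v$, or $-\infty$ if there is none, and let $L(v)=L(\mathbf 0,v)$. A path attaining $L(u,v)$ is a *geodesic*, and $S(u,v)$ is the logarithm of the number of geodesics. We write $\gamma[i,j]$ for the part of $\gamma$ between times $i$ and $j$.

By continuing a maximal path from its endpoint one sees that $EL_n$ and $\log Ee^{tL_n}$, $t\ge0$, are superadditive. Together with Azuma's inequality this gives
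$$EL_n\le Mn,\qquad P\{|L_n-Mn|\ge\delta n\}\le e^{-c(\delta)n}\ \text{ for large }n,\tag{1.1}$$
$$f(t):=\lim_n\frac1n\log Ee^{t(L_n-Mn)}=\sup_n\frac1n\log Ee^{t(L_n-Mn)}.\tag{1.2}$$
The function $f$ is convex and $0\le f(t)\le t$. By [AB], [Me], in oriented percolation with any parameter $p'<p_c$,
$$P_{p'}\{\text{there is an open path of length $n$ from }\mathbf 0\}\le Ce^{-cn}.\tag{1.3}$$

Order paths lexicographically by their steps. This defines the *first* geodesic between two sites and the first maximal path of a given length. Every piece of such a path is the first geodesic between its ends. Such a path also remains first if weights on it are raised or weights off it are lowered. Harris' inequality and Strassen's theorem therefore give the following.

**(D)** If $\gamma$ is the first geodesic between two given sites, there is a copy $\tilde\omega$ of $\omega$, independent of $\gamma$ and of the weights on $\gamma$, such that $\omega\le\tilde\omega$ off $\gamma$.

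Our first lemma says that no path can meet rare events often.

**Lemma 1.** *For sites $u,v$ at times $k,k+m$, let $\mathcal B(u,v)$ be an event of probability at most $e^{-\Lambda}$, $\Lambda>0$, which depends only on the weights at times in $(k,k+m]$. Then for any random path $\pi$ from $\mathbf 0$ and $0\le j<m$,*
$$\sum_{i=1}^rP\{\mathcal B(\pi_{j+(i-1)m},\pi_{j+im})\}\le\frac{r+1}{\Lambda}\log[2(2m+1)^d].$$

*Proof.* The sequence $(\pi_{j+im})_{0\le i\le r}$ has at most $(2m+1)^{d(r+1)}$ possible values. For a fixed value, the number $Y$ of events which occur satisfies $Ee^{\Lambda Y}\le2^r$. Sum over the values and apply Jensen's inequality. ∎

By (1.3), for large $m$ most blocks of $m$ steps of a long maximal path contain a closed site. In particular $M<1$. We fix $\eta>0$ such that all closed sites have weight at most $1-\eta$.

## 2. Properties of $f$

We begin by showing that $f$ vanishes at most polynomially fast at $0$. We open sites on the maximal path and keep track of the cost in probability. A cheap modification can be joined to another one. An expensive modification is recognizable, so the freedom to choose its position repays part of its cost, as in Landau's argument against phase transitions in one dimension.

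**Proposition 2.** *There is a constant $C$ such that $f(t)\ge t^C$ for all small $t>0$.*

*Proof.* Let $\pi$ be the first maximal path of length $N$. We consider only the finitely many sites reachable from $\mathbf 0$ by time $N$. Let $\mathcal F_k$ be generated by the weights up to time $k$, and let $\omega^Z$ be $\omega$ with the sites of $Z$ opened.

**Step 1.** Let $Z$ be a set of sites and $J\ge0$ a number, both depending on $\omega$ and on independent auxiliary randomness. Call $J$ *admissible* for $Z$ if
$$E[J\,G(\omega^Z)]\le EG(\omega)\quad\text{for all }G\ge0.$$
Suppose $J,J'$ are admissible for $Z,Z'$, with independent auxiliary randomness. If $(Z,J)$ uses only the weights up to a fixed time and $Z'$ lies after that time, then
$$JJ'\text{ is admissible for }Z\cup Z'.\tag{2.1}$$
Indeed, with $\tilde G(\omega)=E[JG(\omega^Z)\mid\omega]$ we have $E[JJ'G(\omega^{Z\cup Z'})]=E[J'\tilde G(\omega^{Z'})]\le E\tilde G\le EG$.

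For a path $\gamma$ of length $N$ from $\mathbf 0$, the *record* at $(a,m)$ is $\zeta=(\omega_{\le a+2m},\gamma[0,a+m])$. A *modification* at $(a,m)$ consists of a set $Z$ of closed sites of $\gamma$ with times in $(a,a+m]$ and a *cost* $\kappa\ge0$. Both are functions of $\zeta$ and of auxiliary randomness, and $e^{-\kappa}$ must be admissible for $Z$ for each fixed $\gamma$. We write $\zeta^Z$ for the record after $Z$ is opened.

For $j\le k$ let $w(j,k)=P\{\pi[0,j]=\gamma[0,j]\mid\mathcal F_k\}$, and put
$$V(\zeta)=\frac{w(a+m,a+2m)}{w(a-m,a)}\qquad(0/0=0).$$
Given a modification, let $\mu,\mu'$ be the laws of $\zeta,\zeta^Z$ when $\gamma=\pi$. Fix $B>1$. Call a record $\zeta$ *marked* if $\mu'(\zeta)>B\mu(\zeta)$ or $V(\zeta)>B$. We claim that for each fixed $\gamma$
$$B^{-3}\,I[V(\zeta)\ge1/B,\ \zeta^Z\text{ is not marked}]\quad\text{is admissible for }Z.\tag{2.2}$$
To see this, let $P(\zeta)$ be the product probability of the weights in $\zeta$. Then $\mu(\zeta)=P(\zeta)V(\zeta)w_0$, where $w_0=w(a-m,a)$ is the same for $\zeta$ and $\zeta^Z$. For an unmarked $\zeta'$ with $w_0>0$,
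$$P\{V(\zeta)\ge1/B,\ \zeta^Z=\zeta'\}\le B\mu'(\zeta')/w_0\le B^2\mu(\zeta')/w_0\le B^3P(\zeta').$$
The left side vanishes if $w_0=0$. The weights after time $a+2m$ are independent of all this, so (2.2) follows.

**Step 2.** We show that $|\log V|$ is bounded on average over scales. Let $\mathbf E,\mathbf P$ refer to $\gamma=\pi$ and to an independent uniform integer $a\in[\sqrt N,N-\sqrt N]$. Terms $o(1)$ refer to $N\to\infty$.

The path $\pi[0,j]$ is determined by $\pi_j$ and $\mathcal F_j$. Hence for $\gamma=\pi$ the mean of $-\log w(j,k)$ is the conditional entropy of $\pi_j$ given $\mathcal F_k$. This is $O(\log N)$, so a fixed shift of $a$ changes the averages below by $o(1)$. The function $H(l)=-\mathbf E\log w(a-l,a)$ is nonincreasing, and
$$H(0)-H(l)\le d\log(2l+1),\tag{2.3}$$
because $\pi_a$ has at most $(2l+1)^d$ values given $\pi_{a-l}$.

Write $V=V_1V_2$ with $V_1=w(a+m,a+2m)/w(a-m,a+2m)\le1$. Both $-\mathbf E\log V_1$ and $\mathbf E\log V_2$ equal $H(m)-H(3m)+o(1)$. Summing over $\pi[0,a-m]$ gives $\mathbf E[1/V_2]\le1$, so the negative part of $\log V_2$ has mean at most $1$. Thus
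$$\mathbf E|\log V|\le2[H(m)-H(3m)]+2+o(1).\tag{2.4}$$

**Step 3.** Let $K=6^4$ and $m_k=m_0(4K)^k$. We define modifications $(Z^{(k)},\kappa^{(k)})$ at $(a,m_k)$ recursively. The set $Z^{(0)}$ consists of the first closed site of $\gamma$ with time in $(a,a+m_0]$, if there is one, and $\kappa^{(0)}=\log(1+m_0/p)$. This is a modification because $EG(\omega^{\{v\}})\le EG/p$ for each $v$.

The modification at $(a,m_{k+1})$ is built from its $2K$ *children* $(Z_i,\kappa_i)$ at $(a+2im_k,m_k)$, $0\le i<2K$, taken with independent auxiliary randomness. Split them into the first $K$ and the last $K$.

In each group choose $i$ uniformly and put $\tilde Z=Z_i$. Let $A_i$ be the set of $\omega$ for which $i$ is the first child of the group with a marked record. Three variables are admissible for $\tilde Z$: the variable $e^{-\kappa_i}$, the variable (2.2) for child $i$, and $Ke^{-\kappa_i}I[\omega^{Z_i}\in A_i]$. For the third this follows from the disjointness of the $A_i$:
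$$\sum_iE\big[e^{-\kappa_i}(I_{A_i}G)(\omega^{Z_i})\big]\le\sum_iE[I_{A_i}G]\le EG.$$
Let $J$ be the largest of the three. Then $e^{-\tilde\kappa}:=\frac13\min(1,J)$ is admissible, and $\tilde\kappa\le\kappa_i+\log3$.

Let $\mathcal G_k$ be the event that none of the $2K$ original records is marked or has $V<1/B$. Opening $Z_i$ does not alter earlier records. Hence, with $A=\log(3B^3)$,
$$\tilde\kappa\le\max(A,\ \kappa_i+\log3-\log K)\quad\text{on }\mathcal G_k.\tag{2.5}$$

The two groups give $(\tilde Z_1,\tilde\kappa_1)$ and $(\tilde Z_2,\tilde\kappa_2)$. On $\mathcal M_k=\{\tilde\kappa_1\le A,\tilde\kappa_2\le A\}$ take $Z^{(k+1)}=\tilde Z_1\cup\tilde Z_2$, with cost $\tilde\kappa_1+\tilde\kappa_2+\log2$. Off $\mathcal M_k$ keep one of the two, chosen by a fair coin, and add $\log2$ to its cost. By (2.1), each case contributes at most $\frac12EG$ to $E[e^{-\kappa}G(\omega^Z)]$, so this is a modification.

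By induction $\kappa^{(j)}\le\kappa^{(0)}+2A+j\log6$. On $\mathcal G_k\setminus\mathcal M_k$, at least one group saves $\log K=4\log 6$ by (2.5). Therefore
$$\mathbf E\kappa^{(k+1)}\le\mathbf E\kappa^{(k)}-\log6+2\log6\;\mathbf P(\mathcal G_k^c)+(2A+2\log6)\,\mathbf P(\mathcal M_k)+o(1).\tag{2.6}$$

**Step 4.** Since $\mu\{\mu'>B\mu\}\le1/B$,
$$\mathbf P(\mathcal G_k^c)\le2K\big(1/B+\mathbf E|\log V|/\log B\big)+o(1),$$
where $V$ is taken at scale $m_k$. By (2.3) and (2.4) we can choose $B$, depending only on $d$, so that $\sum_{k<j}\mathbf P(\mathcal G_k^c)\le j/4$ for $j\ge m_0$ and large $N$. Costs are nonnegative, so summing (2.6) gives
$$\sum_{k<j}\mathbf P(\mathcal M_k)\ge4\beta j$$
for large $j$ and then large $N$. Here $\beta>0$ depends only on $d$.

By Lemma 1 and (1.3), fix $m_0$ so that $\mathbf P\{Z^{(0)}=\emptyset\}\le\beta$ for large $N$. The recursion then gives $\mathbf P\{Z^{(k)}=\emptyset\}\le\beta+o(1)$. Since $y_1+y_2\ge2\sqrt{y_1y_2}$,
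$$\mathbf E\log^+|Z^{(k+1)}|\ge\mathbf E\log^+|Z^{(k)}|+[\mathbf P(\mathcal M_k)-2\beta]\log2-o(1).$$
By Jensen's inequality, $\mathbf E|Z^{(j)}|\ge e^{\beta j}-1$.

Finally let $Z$ be the union, and $\kappa$ the total cost, of the modifications at $(a,m_j)$ with $a\in[\sqrt N,N-\sqrt N]$ in one residue class modulo $2m_j$. If $\pi(\omega)=\gamma$, then $\pi(\omega^Z)=\gamma$ and $L_N(\omega^Z)\ge L_N(\omega)+\eta|Z|$. Apply (2.1) with $G=I[\pi=\gamma]e^{tL_N}$ and sum over $\gamma$. This gives
$$E\exp(tL_N+t\eta|Z|-\kappa)\le Ee^{tL_N}.$$
Apply Jensen's inequality, average over the residue classes, divide by $N$, and let $N\to\infty$. We obtain
$$f(t)\ge\frac{t\eta(e^{\beta j}-1)-Cj}{2m_j}\quad\text{for all large }j.$$
The choice $j=\lceil(2/\beta)\log(1/t)\rceil$ proves the proposition. ∎

The next lemma compares the fluctuations of $L(z)$ with its upper tail. For convex functions of Gaussian variables a sharper inequality is known; see [C]. Here we use Marton's coupling [Ma], together with the fact that every site of a path is soon followed by a closed site, which can be opened.

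**Lemma 3.** *There are $C_1,\theta_0>0$ such that for each $z$ reachable from $\mathbf 0$, the function $\psi(t)=\log Ee^{t(L(z)-EL(z))}$ satisfies*
$$\psi(\theta t)\le C_1\theta^2(1+\psi(t)),\qquad0<t\le1,\quad0<\theta\le\theta_0.$$

*Proof.* Let $Q$ have density proportional to $e^{\theta tL(z)}$ with respect to $P$. Let $H$ be its relative entropy and $\Delta=E_QL(z)-E_PL(z)\ge0$. Then $\psi(\theta t)=\theta t\Delta-H$. In this proof $\omega$ has law $Q$, and $\gamma$ is its first geodesic to $z$, without the initial site.

List the relevant sites in order of time. Let $q_v$ be the conditional law of $\omega_v$ given the preceding weights, and $u_v$ its total variation distance from $\nu$. One weight changes $L(z)$ by at most $1$, so $e^{-\theta_0}\nu\le q_v\le e^{\theta_0}\nu$. We require $p':=pe^{\theta_0}<p_c$. By the chain rule and Pinsker's inequality, $E\sum_vu_v^2\le H$.

Given $\omega$, replace each $\omega_v$ independently according to the maximal coupling of $q_v$ with $\nu$. The result has law $P$, and $\omega_v$ is altered with conditional probability at most $Cu_v$. Hence
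$$\Delta\le CE\sum_{v\in\gamma}u_v.$$

Write $v\leadsto y$ if there is a path from $v$ to $y$, of length $j(v,y)\ge1$, whose interior sites are open. Put
$$\bar u_y^2=2\sum_{v\leadsto y}j(v,y)^2u_v^2.$$
This depends only on weights at times before that of $y$. Given the weights preceding $v$, the later open sites are dominated by percolation with parameter $p'$. So (1.3) gives $E\sum_y\bar u_y^2\le CH$.

By Schwarz' inequality, $\sum_{v\in\gamma,\,v\leadsto y}u_v\le\bar u_y$. Assign each site of $\gamma$ other than $z$ to the next closed site of $\gamma$, or to $z$ if there is none. Since $E(u_z+\bar u_z)\le C\sqrt H$, we obtain
$$E\sum_{y\in\gamma\text{ closed}}\bar u_y\ge c\Delta-C\sqrt H.$$

Let $R\ge1$. Form $\omega'$ by opening each $y$, independently given $\omega$, with probability $\min(1,R\bar u_y)\ge R\bar u_y-R^2\bar u_y^2$. Following $\gamma$ in $\omega'$ gives
$$EL(z;\omega')-E_PL(z)\ge\eta\big(cR\Delta-CR\sqrt H-CR^2H\big).$$
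Given all preceding randomness, the law of $\omega'_y$ is within $u_y+R\bar u_y$ of $\nu$ in total variation. By the chain rule, convexity, and the $\chi^2$ bound on entropy, the law of $\omega'$ has relative entropy at most $CR^2H$. The entropy inequality thus bounds the left side of the last display by $[\psi(t)+CR^2H]/t$. Consequently
$$tR\Delta\le C_0(1+\psi(t)+R^2H)$$
for a constant $C_0$. For $\theta\le1/C_0$ take $R=1/(C_0\theta)$. This yields $\theta t\Delta-H\le C_0^2\theta^2(1+\psi(t))$. ∎

We may assume $\theta_0\le\min(1/2,1/(2C_1))$.

## 3. Behavior of geodesics on good scales

For $z=(x,k)$ let $g(z)=Mk-EL(z)\in[0,\infty]$. This function is subadditive, and $g(x,k)=g(-x,k)$. Given $t\in(0,1]$, we center the weights and measure them in units of $1/t$. Thus $\hat W(\pi)=t(W(\pi)-Mk)$ for a path of length $k$, $\hat L$ is the corresponding maximum, and $\hat g=tg$. By (1.2), $\psi(t)\le\hat g(z)+kf(t)$. Lemma 3 therefore gives, for $0<\theta\le\theta_0$,
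$$\log Ee^{\theta\hat L(z)}\le-\tfrac12\theta\hat g(z)+C_1\theta^2(1+kf(t)),\tag{3.1}$$
and, on letting $\theta\downarrow0$ in that lemma,
$$\operatorname{Var}\hat L(z)\le2C_1(1+\hat g(z)+kf(t)).\tag{3.2}$$

Let
$$\sigma(t)=\max_{0\le k\le1/f(t)}\#\{x:g(x,k)\le1/t\}\ge1.$$
Both $\sigma$ and $1/f$ are nonincreasing. By Proposition 2, $t^{C_2}\sigma(t)/f(t)\to0$ as $t\downarrow0$ for some $C_2$. Call $t=2^{-i}$ *good* if this quantity is no larger at any $2^{-j}$, $j>i$. There are arbitrarily small good $t$, and they satisfy
$$\sigma(t/A)\le CA^C\sigma(t),\qquad f(t/A)\ge f(t)/(CA^C)\qquad(A\ge1).\tag{3.3}$$

From now on $t$ is good, and constants do not depend on $t$ or on the integer $b\ge1$. "With high probability" means with probability tending to $1$ as $b\to\infty$, uniformly in good $t$. Put $\tau=2\lceil1/f(t)\rceil$, so that $2\le\tau f(t)\le4$.

The next lemma uses a count of skeletons of the kind found in [A]. Because of (3.3), no factor growing with $1/t$ is lost.

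**Lemma 4.** *There is an even integer $\ell\in[4\tau,C\tau]$ with the following properties, where $\rho_b(x)=\min_{0\le k\le b\ell}\hat g(x,k)$.*

*(i) $P\{\hat L(0,\ell)\ge1\}\ge c$.*

*(ii) $\hat g(0,k)\le Cb^{0.55}$ for all even $k\in[\ell,b\ell]$.*

*(iii) With high probability, $\hat L(x,k)\le b^{0.6}-\frac14\rho_{3b}(x)$ for all $(x,k)$ reachable from $\mathbf 0$ with $k\le b\ell$.*

*Proof.* Choose $k_0\le\tau/2$ so that $D=\{x:\hat g(x,k_0)\le1\}$ has $\sigma(t)$ elements. Note that $D=-D$. By convexity $f(t/A)\le f(t)/A$. So for $k\le b\tau$ and $j\ge0$,
$$\#\{y:\hat g(y,k)\le j\}\le\sigma\big(t/(4b+j)\big)\le C(b+j)^C|D|.\tag{3.4}$$
Summing (3.1) over reachable $y$ gives
$$\sum_ye^{\theta\hat g(y,k)/4}Ee^{\theta\hat L(y,k)}\le C(b/\theta)^Ce^{5C_1\theta^2b}|D|,\qquad k\le b\tau.\tag{3.5}$$

In the other direction we claim that for $k'=k-2k_0>0$,
$$\sum_yEe^{\theta\hat L(y,k)}\ge e^{k'f(\theta t)-2\theta}|D|.\tag{3.6}$$
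Let $Y(y)$ be the largest $\hat W$ of a path from $D\times\{0\}$ to $(y+D)\times\{k'\}$. At each time $ik'$, a path lies in exactly $|D|$ translates of $D$. Sum over sequences of translates and use the independence of disjoint time intervals to get
$$|D|^r\,Ee^{\theta t(L_{rk'}-Mrk')}\le\Big(\sum_yEe^{\theta Y(y)}\Big)^r.$$
Now extend a path attaining $Y(y)$ backward to $(0,-k_0)$ and forward to $(y,k'+k_0)$. Given the weights at times in $(0,k']$, each optimal extension has mean $\hat W$ at least $-1$. Jensen's inequality gives $Ee^{\theta\hat L(y,k)}\ge e^{-2\theta}Ee^{\theta Y(y)}$. Letting $r\to\infty$ proves (3.6).

For (i) take $\theta=\theta_0$ and $k=J\tau$ with $J\ge2$. By (3.3), the sum in (3.6) is at least $ce^{cJ}|D|$. By (3.5), the terms with $\hat g(y,k)>C_3J$ contribute at most $|D|$, for a large $C_3$ independent of $J$. By (3.4) there are at most $CJ^C|D|$ other terms. So for a large fixed $J$, some $y$ has $Ee^{\theta_0\hat L(y,k)}\ge4$. Also $Ee^{2\theta_0\hat L(y,k)}\le e^{4J}$ by (1.2). The Paley–Zygmund inequality gives $P\{\hat L(y,k)\ge1\}\ge c$. The same event holds independently, with the same probability, from $(y,k)$ to $(0,2k)$. This proves (i) with $\ell=2J\tau$.

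For (ii) take $\theta=\theta_0b^{-1/2}$. Comparing (3.5) and (3.6) at time $k/2$ gives a $y$ with $\hat g(y,k/2)\le C\sqrt b\log(2b)$. Then use $\hat g(0,k)\le2\hat g(y,k/2)$.

For (iii) use the same $\theta$. If the inequality fails, choose a violating $(x,k)$ with least $k$. Let $k^*\in\{2b\ell,2b\ell+1\}$ have the parity of $k$. For $y\in x+D$, subadditivity and (ii) give
$$\hat g(y-x,k^*+k_0-k)\le Cb^{0.55},\qquad\rho_{3b}(x)\le\hat g(y,k^*+k_0)+1.$$
By Jensen's inequality, given the weights up to time $k$, the sum $\sum_y\exp\{\theta(\hat g/4+\hat L)(y,k^*+k_0)\}$ then has mean at least $|D|\exp\{\theta(b^{0.6}-Cb^{0.55})\}$. By (3.5), its unconditional mean is at most $Cb^C|D|$ for either value of $k^*$. So (iii) fails with probability at most $Cb^Ce^{-cb^{0.1}}$. ∎

Put $m=b\ell$, $u^-=(0,-16m)$ and $u^+=(0,17m)$. Among the even sites $(x,k)$ with $0\le k\le m$, define the finite sets
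$$T_0=\{\rho_{3b}(x)\le4b^{0.6}\},\qquad T=\{\rho_{15b}(x)\le b^{0.7}\}.$$
For large $b$ we have $T_0\subset T$. Subadditivity, Lemma 4(ii), (3.2) and Chebyshev's inequality show that each single one of the following events has high probability, uniformly in $v$:
$$\hat L(u^-,v)\ge-b^{0.8},\qquad\hat L(v,u^+)\ge-b^{0.8}\qquad(v\in T),\tag{3.7}$$
$$\hat L((0,-4m),v)\ge-5b^{0.6}\qquad(v\in T_0).\tag{3.8}$$
For the same reasons,
$$E|\hat L(u^-,u^+)|\le Cb^{0.55}.\tag{3.9}$$

To treat all $v$ at once we use the argument of Lévy's maximal inequality. Suppose $A_v$ depends on the weights up to the time of $v$ (and possibly on independent data), $A_v'$ depends on the later weights, and $P(A_v')\ge\frac12$. Considering an earliest $v$ for which $A_v$ occurs gives
$$P\Big(\bigcup_vA_v\Big)\le2P\Big(\bigcup_v(A_v\cap A_v')\Big).\tag{3.10}$$
This also holds with time reversed. Note that reversing a path changes $\hat W$ by at most $1$.

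We now produce a geodesic whose excess weight is large and is spread along its whole length.

**Lemma 5.** *Let $\gamma$ be the first geodesic from $\mathbf 0$ to $(0,m)$. Let $\mathcal P$ be the event that $\gamma\subset T$ and*
$$\hat W(\gamma[i,j])\ge(j-i)/\ell-b^{0.9}\quad\text{for all }0\le i\le j\le m.$$
*For each large $b$ there is a $c_b>0$ such that $P(\mathcal P)\ge c_b$ for all good $t$.*

*Proof.* With high probability,
$$\hat L(u,v)\le3b^{0.8}\quad\text{for all }u,v\in T.\tag{3.11}$$
Indeed, by (3.7) and two uses of (3.10), this fails with probability at most $4P\{\hat L(u^-,u^+)\ge b^{0.8}\}$, and (3.9) applies. Also, with high probability,
$$\max(\hat L(u,v),\hat L(v,u))<-2b^{0.6}\quad\text{for all }u\in T_0\text{ and }v\notin T\text{ with time in }[0,m].\tag{3.12}$$
For $\hat L(u,v)$, use (3.8) and (3.10) to pass to the event that $\hat L((0,-4m),v)\ge-7b^{0.6}$ for some such $v$. This event is excluded by Lemma 4(iii) with $5b$ in place of $b$. For $\hat L(v,u)$ reverse time.

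Consider the first geodesic from $\mathbf 0$ to $(0,\ell)$. By Lemma 4(i), Lemma 4(iii) and its time reversal, it has the following properties with probability at least $c/2$:

- its $\hat W$ is at least $1$;
- each initial or final piece has $\hat W\le b^{0.6}+1$;
- it lies in $T_0$.

The last property follows by adding the two bounds from (iii) at any of its sites.

Let $\Gamma$ be the concatenation of the first geodesics from $(0,r\ell)$ to $(0,(r+1)\ell)$, $0\le r<b$. Condition on all of them having these properties, an event of probability at least $(c/2)^b$. Then
$$\hat W(\Gamma[i,j])\ge(j-i)/\ell-2b^{0.6}-2.\tag{3.13}$$
The conditioning involves only $\Gamma$ and its weights. By (D), applied in each of the $b$ time intervals, $\omega\le\tilde\omega$ off $\Gamma$, where $\tilde\omega$ has the unconditioned law. With probability at least $\frac12$, $\tilde\omega$ satisfies (3.11) and (3.12). We show that $\mathcal P$ then occurs.

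Between two meetings with $\Gamma$, the geodesic $\gamma$ weighs at least as much as $\Gamma$. So each excursion of $\gamma$ from $\Gamma$ has $\hat W\ge-2b^{0.6}-3$ in $\tilde\omega$. If it contained a site outside $T$, splitting it there would contradict (3.12). Hence $\gamma\subset T$.

Given $i\le j$, let $i'\le i$ and $j'\ge j$ be the nearest meeting times. The lower bound (3.13) holds for $\gamma[i',j']$. By (3.11), each of $\gamma[i',i]$ and $\gamma[j,j']$ has $\hat W\le3b^{0.8}+1$. Subtracting gives the required inequality. ∎

Such a geodesic attracts all nearly optimal paths, whatever the boundary conditions, provided these satisfy one bound in mean.

Let $\varphi_-,\varphi_+$ be random functions, with values in $[-\infty,\infty)$, on the sites at times $-16m$ and $17m$ respectively. Assume that the pair is independent of the weights at times in $(-16m,17m]$, that $\varphi_\pm(u^\pm)=0$, and that $\varphi_-$ is finite on a finite set only. The *value* of a path $\pi$ from time $-16m$ to time $17m$ is
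$$\varphi_-(\text{start of }\pi)+\hat W(\pi)+\varphi_+(\text{end of }\pi).$$
Let $U$ be the largest value.

**Lemma 6.** *Assume $EU\le2$. Conditionally on $\mathcal P$, the following holds with high probability, uniformly in the law of $(\varphi_-,\varphi_+)$. Every path of value at least $U-1$ meets $\gamma$ during every interval $[i,j]\subset[0,m]$ with $j-i\ge2b^{0.9}\ell$.*

*Proof.* Since $U\ge\hat L(u^-,u^+)$, (3.9) gives $EU^+\le Cb^{0.55}$. So with high probability
$$U\le b^{0.8}.\tag{3.14}$$
Call a path a *piece* if it starts in $T$ or at time $-16m$, and ends in $T$ or at time $17m$. Its value is its $\hat W$ plus whichever of $\varphi_\pm$ apply. With high probability all pieces have value at most $3b^{0.8}$. For pieces with two ends or no end in $T$, this is (3.11) or (3.14). For pieces with one end in $T$ it follows from (3.7), (3.10) and (3.14).

Condition on $\mathcal P$, and take $\tilde\omega$ from (D), independent of $\varphi_\pm$. With high probability the bound on pieces holds in $\tilde\omega$. With high probability also $\hat L(u^-,\mathbf 0)\ge-b^{0.8}$ and $\hat L((0,m),u^+)\ge-b^{0.8}$ in $\omega$, since these events are independent of $\mathcal P$.

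Suppose a path avoids $\gamma$ during $[i,j]$. Take its piece from the last earlier meeting with $\gamma$ (or its start) to the first later meeting (or its end). In $\omega$ this piece has value at most $3b^{0.8}+1$. Replace it by the corresponding part of $\gamma$. If there is no earlier meeting, begin with a geodesic from $u^-$ to $\mathbf 0$. If there is no later meeting, end with a geodesic from $(0,m)$ to $u^+$. The replacement has value at least $b^{0.9}-2b^{0.8}$. For large $b$ the gain exceeds $1$, so the original path had value less than $U-1$. ∎

## 4. Behavior of $N_n(\alpha)$ for $\alpha$ near $M$

To compare paths with many ties and paths with few, we reward or penalize ties. A *skeleton* with block length $m$ is the sequence $v_0=\mathbf 0,v_1,\dots,v_r$ of sites of some path at times $0,m,\dots,rm$. For real $h$ let
$$F_r=\max\sum_{i=1}^r\big[L(v_{i-1},v_i)+hS(v_{i-1},v_i)\big],$$
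where the maximum is over skeletons. As with $L_n$, the mean $EF_r$ is superadditive. So $M_m(h)=\lim_rEF_r/(rm)$ exists, and Azuma's inequality applied to the blocks gives
$$P\{F_r\ge(M_m(h)+\delta)rm\}\le e^{-cr},\qquad c=c(m,h,\delta).\tag{4.1}$$
The function $M_m$ is convex and $|M_m(h)-M|\le|h|\log(2d)$. Define
$$s^-=\sup_mM_m'(0-),\qquad s^+=\liminf_{m\to\infty}M_m'(0+).$$

**Lemma 7.** *For each $\varepsilon>0$ there are $\delta,c>0$ such that for large $n$, outside an event of probability $e^{-cn}$:*

*(i) $S(\mathbf 0,v)\ge(s^--\varepsilon)n$ for every $v$ at time $n$ with $L(v)\ge(M-\delta)n$;*

*(ii) $N_n(M-\delta)\le e^{(s^++\varepsilon)n}$.*

*Proof.* Let $r=\lfloor n/m\rfloor$. For large $n$, a path with $W\ge(M-\delta)n$ has weight at least $(M-2\delta)rm$ up to time $rm$. Outside the event in (4.1), its skeleton therefore satisfies
$$h\sum_iS(v_{i-1},v_i)\le(M_m(h)-M+3\delta)rm.\tag{4.2}$$

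For (i) choose $m$ and $h<0$ with $(M_m(h)-M)/h\ge s^--\varepsilon/2$. The skeleton of a geodesic to $v$ has $\sum_iS(v_{i-1},v_i)\le S(\mathbf 0,v)$. So (4.2) gives (i) for small $\delta$.

For (ii) choose $m$ and $h>0$ with
$$\frac{M_m(h)-M}h+\frac{\log[2(2m+1)^d]}m\le s^++\frac\varepsilon2.$$
By (1.1) we may assume $L_{rm}\le(M+\delta)rm$. Since $\nu$ has finite support, a path of $m$ steps which is not a geodesic falls short by at least some $\eta_m>0$. A path counted by $N_n(M-\delta)$ thus fails to be a geodesic in at most $3\delta n/\eta_m$ blocks. There are at most $[2(2m+1)^d]^r$ choices for its skeleton and this set of blocks. Each choice leaves at most
$$(2d)^{m+3\delta nm/\eta_m}\exp\sum_iS(v_{i-1},v_i)$$
paths. So (4.2) gives (ii) for small $\delta$. ∎

It remains to show that the two bounds agree. We do this by inserting an independent slab into the environment, a device used by Fukushima and Junk [FJ] to prove concentration when $p>p_c$.

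**Proposition 8.** $s^-=s^+>0$.

*Proof.* Lemma 7 and (1.1) imply $s^-\le s^+$. Take $h=\pm m^{-2}$. We let $r\to\infty$ along the infinitely many integers for which
$$EF_r-EF_{r-33}\le33mM_m(h)+1.\tag{4.3}$$
Let $(v_j)$ be an optimal skeleton. Choose $i$ independently and uniformly in $\{17,\dots,r-16\}$, and put $\xi=S(v_{i-1},v_i)/m$.

**Step 1.** We claim that, as first $r\to\infty$ and then $m\to\infty$,
$$\xi\to s^\pm\quad\text{in probability},\tag{4.4}$$
where the sign is that of $h$.

Since $\sum_jL(v_{j-1},v_j)\le L_{rm}$, we have $\liminf_rhE\xi\ge M_m(h)-M$. By convexity,
$$\liminf_rE\xi\ge M_m'(0+)\ \text{ if }h>0,\qquad\limsup_rE\xi\le s^-\ \text{ if }h<0.\tag{4.5}$$
The bounded variable $L(v_{i-1},v_i)/m$ has mean tending to $M$. By Lemma 1 and (1.1), it exceeds $M+\delta$ with vanishing probability for each $\delta>0$. So it tends to $M$ in probability. Lemmas 1 and 7 now show that $s^--\varepsilon\le\xi\le s^++\varepsilon$ with probability tending to $1$. Together with (4.5) this proves (4.4).

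**Step 2.** Let $m=b\ell$ with $b$ large, and condition on $i$. Let $H_-(x)$ be the largest sum of $L+hS$ over the first $i-17$ blocks, for skeletons ending at $(x,(i-17)m)$. Let $H_+(x)$ be the largest such sum over the last $r-i-16$ blocks, starting from $(x,(i+16)m)$. Let $X$ be the first maximizer of $H_-+H_+$. The maximum has the law of $F_{r-33}$, since it is the optimum after the 33 middle blocks are deleted.

Move the origin to $(X,(i-1)m)$. The middle blocks now occupy the times $(-16m,17m]$, and block $i$ occupies $(0,m]$. Since $X$ is determined by the other blocks, the recentered middle weights are i.i.d. and independent of
$$\varphi_\pm(x):=t[H_\pm(X+x)-H_\pm(X)].$$

The terms $hS$ of 33 blocks total at most $\frac12$ in absolute value, and $33m|M_m(h)-M|\le\frac12$. Hence (4.3) gives $EU\le2$. Moreover, any path which fills in the middle part of the optimal skeleton by geodesics has value at least $U-1$. So Lemma 6 applies to all such paths.

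**Step 3.** Suppose $s^+>s^-$, and put $\varepsilon=(s^+-s^-)/5$ and $q=\lceil2b^{0.9}\rceil\ell$. Fix $b$ so large that Lemma 5 applies, the probability in Lemma 6 is at least $0.9$, $4q<m$, and $4(q/m)\log(2d)\le\varepsilon$. With $\gamma$ as in Lemma 5, let
$$\xi^*=S(\gamma_q,\gamma_{m-q})/m.$$
The joint law of $\xi^*$ and $I[\mathcal P]$ depends only on $t$ and $b$. In particular it does not depend on the sign of $h$.

On the event of Lemma 6, every geodesic from $v_{i-1}$ to $v_i$ meets $\gamma$ in each of the intervals
$$[0,q],\qquad[q,2q],\qquad[m-2q,m-q],\qquad[m-q,m].$$
Two geodesics can exchange their parts between two common sites. The outer meetings therefore yield a geodesic from $v_{i-1}$ to $v_i$ through $\gamma_q$ and $\gamma_{m-q}$, so $\xi\ge\xi^*$. The inner meetings show that every geodesic from $v_{i-1}$ to $v_i$ agrees during $[2q,m-2q]$ with some geodesic from $\gamma_q$ to $\gamma_{m-q}$. Hence $\xi\le\xi^*+4(q/m)\log(2d)$, and
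$$P\{|\xi-\xi^*|\le\varepsilon\mid\mathcal P\}\ge0.9.$$

Now let $t\to0$ through good values, so that $m\to\infty$. Since $P(\mathcal P)\ge c_b$, (4.4) also holds conditionally on $\mathcal P$. For small good $t$ we obtain
$$P\{|\xi^*-s^\pm|\le2\varepsilon\mid\mathcal P\}\ge0.8$$
for both signs. The two events are disjoint, which is a contradiction. Thus $s^+=s^-$.

**Step 4.** To see that $s^->0$, fix a good $t$, take $b$ large, and let $h=-m^{-2}$. In the setting of Step 2, condition on all sites of
$$\Sigma=\{(0,2j),\ (\pm e_1,2j-1):1\le j\le m/2\}$$
being open. This event has probability $p^{3m/2}$, and conditioning on it amounts to opening $\Sigma$ in an unconditioned environment.

By (3.7) and (3.14), two things hold with conditional probability at least $\frac12$. First, $U\ge t(1-M)m-2b^{0.8}$. Second, paths with at most three sites in $\Sigma$ have value at most $b^{0.8}+3$. Since $M<1$ and $m=b\ell$, a geodesic from $v_{i-1}$ to $v_i$ then contains at least four sites of $\Sigma$. The first and last of these are joined by at least two open paths, so $\xi\ge(\log2)/m$. By (4.5),
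$$s^-\ge p^{3m/2}\,\frac{\log2}{2m}>0.\qquad∎$$

*Proof of the Theorem.* Let $s=s^-=s^+$. By (1.1), $L_n\ge(M-\delta)n$ outside an event of exponentially small probability. Part (a) then follows from Lemma 7, applied to the endpoint of a maximal path, and the Borel–Cantelli lemma.

For (b) let $t$ be good and put $Y=t(L_\ell-M\ell)\ge\hat L(0,\ell)$. By Lemma 4(i), $P\{Y\ge1\}\ge c$. Since $EY\le0$, also $EY^-\ge c$. Lemma 4(ii) and (3.2) give $E(Y^-)^2\le C$. By the Paley–Zygmund inequality, $P\{Y\le-c/2\}\ge c'>0$.

Letting $t\to0$ shows that each of the events
$$\{\limsup(L_n-Mn)=\infty\},\qquad\{\liminf(L_n-Mn)=-\infty\}$$
has positive probability. They are unaffected by changing finitely many weights, so both have probability one. Finally, $N_n(M)=0$ when $L_n<Mn$, while $N_n^*\le N_n(M)\le N_n(M-\delta)$ when $L_n\ge Mn$. Both cases occur infinitely often, and (a) identifies the limit points as $0$ and $e^s$. ∎
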